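\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{claim}{Claim}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}[claim]{Proposition}
\newtheorem{lem}[claim]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[claim]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\title{Automorphism Groups of Algebraic Extensions with Restricted Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega/F$ be a Galois extension. We prove that every second countable profinite group has the form $\Aut(K/F)$ with $F\subset K\subset\Omega$ if and only if every finite group is a subquotient of $\Gal(\Omega/F)$. We deduce that the automorphism groups of algebraic extensions of $\Q$ are exactly the second countable profinite groups, and that each of them occurs with ramification only over $\infty$ and any two prescribed primes.

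For a global function field of genus at least $2$, in any characteristic, we show that all these groups occur for geometric extensions that are unramified everywhere. We also characterize the fields over which the weak inverse Galois problem has a positive answer. In all these results, finite groups are realized by finite extensions.
\end{abstract}

\maketitle

\section{Introduction}

The weak form of the Inverse Galois Problem asks whether every finite group is isomorphic to $\Aut(K/F)$ for a finite, not necessarily Galois, extension $K$ of a given field $F$. The answer is positive for $F=\Q$ by the work of E. Fried and Koll\'ar \cite{FrKo78} and M. Fried \cite{Fri80}, for Hilbertian fields by Legrand and Paran \cite{LePa18}, and for some further fields by Deschamps and Legrand \cite{DeLe21}. Fehm, Legrand and Paran \cite{FLP19} solved the corresponding finite embedding problems over Hilbertian fields.

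Motivated by the Minimal Ramification Problem \cite{BoMa09}, Entin \cite{Ent24} asked how little ramification such an extension of a global field needs. He showed that one place suffices over a global function field and that $4[F:\Q]$ places suffice over a number field. He conjectured that one place suffices there too. His method starts from a Galois extension of $F$ with group $S_n$ or $A_n$, and uses the theorem of Entin and Tsang \cite{EnTs24} that every finite group is a normalizer quotient of $S_n$ and of $A_n$ for large $n$. When the ramified places are fixed in advance, this requires infinitely many such Galois extensions with the same ramification, and the resulting statements in \cite{Ent24} are conditional.

In the present paper we replace this requirement by a condition that is plainly necessary, and show that it suffices to realize infinite groups as well. A profinite group \emph{involves} a finite group $G$ if $G$ is a continuous quotient of one of its closed subgroups. We call a profinite group \emph{universal} if it involves every finite group. Automorphism groups of algebraic extensions carry the Krull topology. Our main result is the following.

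\begin{thm}\label{thm: main}
For a Galois extension $\Omega/F$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Gal(\Omega/F)$ is universal.
\item[(ii)] For every second countable profinite group $G$ there is a field $F\subset K\subset\Omega$ with $\Aut(K/F)\cong G$, such that $K/F$ is finite if $G$ is finite.
\end{enumerate}
Moreover, if $F'/F$ is a Galois subextension and $\Gal(\Omega/F')$ is universal, then $K$ can be chosen linearly disjoint from $F'$ over $F$ and with $\Aut(KF'/F')\cong G$.
\end{thm}

Theorem \ref{thm: main} is proved in \S\ref{sec: main}, using the classification of finite simple groups. Unlike the existence of an $S_n$- or $A_n$-quotient, condition (i) can be checked on any closed subgroup. This is what makes it accessible when the ramification is prescribed.

\begin{thm}\label{thm: nf}
Let $F$ be a number field and $p,\ell$ two distinct primes. For every second countable profinite group $G$ there is an algebraic extension $K/F$, finite if $G$ is finite, such that $\Aut(K/F)\cong G$ and $K/F$ is unramified outside the places over $p,\ell,\infty$.
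\end{thm}

The proof is given in \S\ref{sec: nf}. The automorphism group of an algebraic extension of a number field is always profinite and second countable, so Theorem \ref{thm: nf} determines exactly which groups occur. Its analogue for Galois extensions is false even without the ramification condition, since $\Z_p^2$ is not a Galois group over $\Q$. The case of finite $G$ and $F=\Q$, with ramification over $2,3,5,\infty$, was derived in \cite{Ent24} from a conjecture of Roberts and Venkatesh \cite{RoVe15}.

\begin{rem}
We do not prove Entin's conjecture that a single place suffices over a number field $F$. By Proposition \ref{prop: key} below, it is equivalent to the assertion that for every $n$ some Galois extension of $F$, ramified over at most one place, has a group involving $A_n$.
\end{rem}

\subsection{Everywhere unramified extensions}

In \cite[\S 1.1]{Ent24} Entin asks when $K/F$ can be taken to be unramified everywhere. For a global function field of genus at least $2$, he observes that this would be possible for all finite $G$ if $F$ had unramified $A_n$-extensions for infinitely many $n$. We do not construct such $A_n$-extensions, but we obtain the conclusion unconditionally, over any perfect field of constants. An extension of function fields is \emph{geometric} if it does not enlarge the field of constants.

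\begin{thm}\label{thm: ff}
Let $F$ be a function field of one variable and genus $g$, with perfect field of constants $k$. Let $S$ be a finite, possibly empty, set of places of $F$, of total degree $s$, and assume that $2g-2+s>0$. For every second countable profinite group $G$ there is a geometric separable algebraic extension $K/F$, finite if $G$ is finite, which is unramified outside $S$, at most tamely ramified over $S$, and satisfies
$$\Aut(K/F)\cong\Aut(K\bar k/F\bar k)\cong G.$$
\end{thm}

The hypothesis is sharp. If $2g-2+s\le0$, then the geometric tame fundamental group is abelian and only abelian groups can occur. Theorem \ref{thm: ff} is deduced in \S\ref{sec: ff} from Theorem \ref{thm: main} and the following proposition, whose interest lies in positive characteristic.

\begin{prop}\label{prop: curve}
Let $Y$ be a smooth projective connected curve of genus $g\ge2$ over an algebraically closed field. Then the \'etale fundamental group $\pi_1(Y)$ involves $S_{g-1}$.
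\end{prop}

Both this proposition and Theorem \ref{thm: nf} rest on a monodromy computation for Kodaira--Parshin covers, carried out in \S\ref{sec: kp}.

\subsection{Extensions without restriction on ramification}

Taking $\Omega$ to be a separable closure gives a criterion that is valid over every field.

\begin{thm}\label{thm: fields}
For a field $F$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every finite group is the automorphism group of a finite extension of $F$.
\item[(ii)] Some algebraic extension of $F$ has property (i).
\item[(iii)] The absolute Galois group of $F$ is universal.
\item[(iv)] Over every finite extension of $F$, every second countable profinite group is the automorphism group of a separable algebraic extension, which can be taken finite if the group is finite.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 4]{Ent24}, as far as existence is concerned. By a theorem of Weissauer \cite[Theorem 13.9.1]{FrJa08}, a proper finite separable extension of a Galois extension of a Hilbertian field is Hilbertian. Hence every Galois extension of a Hilbertian field satisfies (i)--(iv), unless it is separably closed. An example is the compositum of all finite Galois extensions of $\Q$ whose groups have only cyclic and alternating composition factors. This field has no $S_n$- or $A_n$-extension with $n\ge3$.

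\section{Proof of Theorems \ref{thm: main} and \ref{thm: fields}}\label{sec: main}

Suppose that a profinite group $\Gamma$ involves a finite simple group, and let $\Delta$ be a closed normal subgroup. Then $\Delta$ or $\Gamma/\Delta$ involves the same simple group. Also, $\Gamma$ is universal if and only if it involves $A_n$ for arbitrarily large $n$. It follows that open subgroups of universal groups are universal. We use these facts without further comment.

The group-theoretic form of our main result is as follows.

\begin{prop}\label{prop: group}
Let $\Gamma$ be a profinite group, $\Delta$ a closed normal subgroup that is universal, and $G$ a second countable profinite group. There is a closed subgroup $H\leqslant\Gamma$, open if $G$ is finite, such that
$$H\Delta=\Gamma,\qquad N_\Gamma(H\cap\Delta)=N_\Gamma(H),\qquad N_\Gamma(H)/H\cong G.$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: main}]
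Put $\Gamma=\Gal(\Omega/F)$. For a closed subgroup $H$ we have $\Aut(\Omega^H/F)\cong N_\Gamma(H)/H$, so (ii) implies (i). The converse is the case $F'=F$ of the last assertion, which we now prove.

Apply Proposition \ref{prop: group} with $\Delta=\Gal(\Omega/F')$, and put $K=\Omega^H$ and $N=N_\Gamma(H)$. Then $\Aut(K/F)\cong G$, and the equality $H\Delta=\Gamma$ says that $K$ and $F'$ are linearly disjoint over $F$. It also gives $N=H(N\cap\Delta)$, so
$$\Aut(KF'/F')\cong N_\Delta(H\cap\Delta)/(H\cap\Delta)=(N\cap\Delta)/(H\cap\Delta)\cong N/H\cong G.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: fields}]
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are trivial. Suppose that an algebraic extension $F_1$ of $F$ has property (i). If $K/F_1$ is finite, with maximal separable subextension $K_0$, then $\Aut(K/F_1)$ embeds in $\Aut(K_0/F_1)$. So the absolute Galois group of $F_1$ is universal. It is a closed subgroup of the absolute Galois group of $F$, which gives (iii). Finally, (iii) passes to finite extensions of $F$, and so implies (iv) by Theorem \ref{thm: main}.
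\end{proof}

The rest of this section proves Proposition \ref{prop: group}.

\subsection{Two lemmas on finite groups}

Cornulier and Sambale showed that every finite group is the outer automorphism group of a finite group (see \cite{Sam24}), and this is the starting point of \cite{EnTs24}. Their groups are solvable, and we need a different kind. We obtain it from Frucht's theorem \cite{Fru39} that every finite group is the automorphism group of a finite simple graph. That theorem was also used in \cite{FrKo78}.

\begin{lem}\label{lem: out}
Let $R$ be a finite group. There are a nonabelian simple group $T$ of even order greater than $|R|$, and a nontrivial finite group $E$ with all composition factors isomorphic to $T$, such that $\Out(E)\cong R$.
\end{lem}

\begin{proof}
Take $T=\mathrm{Sp}_{2m}(\F_2)$ with $m\ge3$ large, so that $T$ is simple and $\Out(T)=1$. Let $T_0$ be a maximal subgroup of $T$. It is self-normalizing. Choose a finite simple graph with nonempty vertex set $I$ and automorphism group $R$. For $v\in I$ let $J=T^I$ act on a copy $Y_v$ of $T/T_0$ through the coordinate $v$. Then $J$ acts faithfully on
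$$Y=\bigsqcup_{v\in I}Y_v\ \sqcup\bigsqcup_{\{v,w\}\text{ an edge}}Y_v\times Y_w.$$
The point stabilizers are self-normalizing in $J$, and distinct orbits have distinct kernels. Therefore $J$ has trivial centralizer in $\Sym(Y)$.

The natural action of $R$ on $Y$ normalizes $J$. Conversely, an element of $N_{\Sym(Y)}(J)$ permutes the simple factors of $J$ and the kernels of its orbits, so it induces an automorphism of the graph. After multiplying by an element of $R$ we may assume that it normalizes each factor. It then induces an inner automorphism of $J$, so it lies in $J$. Thus $N_{\Sym(Y)}(J)=J\rtimes R$.

Put $E=T^Y\rtimes J$. The subgroup $T^Y$ has trivial centralizer in $E$, and is the socle of $E$. Restriction to $T^Y$ therefore identifies $\Aut(E)$ with the normalizer of $E$ in $\Aut(T^Y)=T^Y\rtimes\Sym(Y)$. This normalizer is $T^Y\rtimes(J\rtimes R)$, so $\Out(E)\cong R$.
\end{proof}

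\begin{lem}\label{lem: simple}
For every finite group $A$ there is $n\ge5$ with the following property. If a finite simple group $L$ involves $A_n$, then $A$ embeds in $L$ in such a way that
$$\Aut(L)=L\cdot C_{\Aut(L)}(A).$$
\end{lem}

\begin{proof}
We may assume that $A=A_d$ with $d\ge5$. The simple groups of Lie type of bounded rank embed in groups $\mathrm{GL}_m$ over finite fields, with $m$ bounded. Let $r$ be the least prime that exceeds $m$ and differs from the characteristic. The $r$-subgroups of $\mathrm{GL}_m$ are abelian, so $\mathrm{GL}_m$ does not involve $A_n$ for $n\ge r^2$. By the classification of finite simple groups, we can therefore choose $n$ so that $L$ is either alternating of degree at least $d+2$, or classical with a natural module $V$ of dimension at least $2d+6$. For the automorphisms of the classical groups we use \cite[Theorem 2.1.4]{KlLi90}.

If $L$ is alternating, let $A_d$ act on the first $d$ letters. Then $\Aut(L)$ is the symmetric group, and a transposition of two other letters centralizes $A_d$.

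If $L=\mathrm{PSL}(V)$, let $A_d$ permute the first $d$ vectors of a basis. The group $\Aut(L)$ is generated by $L$, the matrices $\mathrm{diag}(1,\ldots,1,\lambda)$, the entrywise field automorphisms, and the inverse transpose map. The last three kinds of generators centralize $A_d$.

In the remaining cases $V$ carries a nondegenerate alternating, hermitian or quadratic form. Let $\tilde L$ be the commutator subgroup of the isometry group. Then $L$ is $\tilde L$ modulo scalars, and every automorphism of $L$ is induced by a semilinear similarity of $V$. Choose mutually orthogonal hyperbolic pairs $(e_i,f_i)$, $1\le i\le d$, and let $V_0$ be their span. Let $A_d$ permute these pairs and act trivially on $V_0^\perp$. As $A_d$ is perfect and contains no nontrivial scalar, this embeds it in $L$.

Let $\gamma$ be a semilinear similarity with multiplier $\lambda$. The pairs $(\lambda^{-1}\gamma e_i,\gamma f_i)$ are again hyperbolic and mutually orthogonal. By Witt's theorem there is an isometry $h$ with
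$$h\gamma e_i=\lambda e_i,\qquad h\gamma f_i=f_i\qquad(1\le i\le d).$$
The space $V_0^\perp$ contains a hyperbolic plane, so its isometries represent every coset of $\tilde L$ in the isometry group of $V$. (These cosets are detected by the determinant, the spinor norm and the Dickson invariant.) We may therefore take $h\in\tilde L$. Now $h\gamma$ preserves $V_0$ and $V_0^\perp$, and commutes with $A_d$ on both.
\end{proof}

\subsection{The case of a finite group}

Part (b) of the next proposition controls the normalizers of a whole family of subgroups. This will allow us to iterate the construction.

\begin{prop}\label{prop: key}
For every finite group $R$ there is $n$ with the following property. Let $\Gamma$ be a profinite group and $\Delta$ a closed normal subgroup involving $A_n$. Then there are an open subgroup $N\leqslant\Gamma$ and a continuous homomorphism $\varphi:N\to R$ such that:
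\begin{enumerate}
\item[(a)] $N\Delta=\Gamma$ and $\varphi(N\cap\Delta)=R$;
\item[(b)] $N_\Gamma(X)\leqslant N$ for every subgroup $X$ with $\Delta\cap\ker\varphi\leqslant X\leqslant\Delta\cap N$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $T$ and $E$ from Lemma \ref{lem: out}. Since $E$ has trivial center, it is a normal subgroup of $A=\Aut(E)$. Let $n$ be given by Lemma \ref{lem: simple} for this $A$.

The image of $\Delta$ in some finite quotient of $\Gamma$ involves $A_n$. Take a chief series of this quotient passing through the image of $\Delta$. One of the chief factors inside that image involves $A_n$. Hence $\Gamma$ has a finite quotient $\bar\Gamma$ with a normal subgroup $M\cong L^t$ contained in the image of $\Delta$, where $L$ is a simple group involving $A_n$.

Embed $A$ in $L$ as in Lemma \ref{lem: simple}, and then diagonally in $M$. The subgroup $C_{\Aut(L)}(A)\wr S_t$ of $\Aut(M)=\Aut(L)\wr S_t$ centralizes the diagonal copy of $A$ and meets every coset of the inner automorphisms. Thus $\bar\Gamma=M\cdot C_{\bar\Gamma}(A)$. In particular $N^*=N_{\bar\Gamma}(E)$ satisfies $MN^*=\bar\Gamma$. Conjugation gives a homomorphism
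$$\bar\varphi:N^*\to\Out(E)\cong R,$$
which is surjective on $N^*\cap M$ because this group contains $A$.

The group $C=C_M(E)$ is normal in $N^*$. Let $Q$ be a Sylow $2$-subgroup of $C$, and put $\bar N=N_{N^*}(Q)$. The Frattini argument gives $N^*=C\bar N$. Since $C\leqslant M\cap\ker\bar\varphi$, it follows that
\begin{equation}\label{eq: supplement}
M\bar N=\bar\Gamma,\qquad\bar\varphi(\bar N\cap M)=R.
\end{equation}
The kernel of $\bar\varphi$ on $N^*\cap M$ is $E\times C$, so its kernel on $\bar N\cap M$ is $D=E\times N_C(Q)$. Let $N$ be the preimage of $\bar N$ in $\Gamma$, and let $\varphi$ be induced by $\bar\varphi$. Every element of $M$ lifts to $\Delta$, so \eqref{eq: supplement} gives (a).

Let $X$ be as in (b), let $\bar X$ be its image in $\bar\Gamma$, and put $Y=\bar X\cap M$. Then $D\leqslant Y\leqslant\bar N\cap M$. The quotient $Y/D$ embeds in $R$, and each composition factor of $N_C(Q)$ has order $2$ or odd order. Therefore $T$ is not a composition factor of $Y/E$. So $E$ is the largest normal subgroup of $Y$ all of whose composition factors are isomorphic to $T$, and hence is characteristic in $Y$. Then $C_Y(E)=N_C(Q)$ is characteristic in $Y$, and so is its normal Sylow subgroup $Q$. If $\gamma\in\Gamma$ normalizes $X$, its image normalizes $Y$, hence also $E$ and $Q$. Thus $\gamma\in N$.
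\end{proof}

For finite $G$, Proposition \ref{prop: group} follows by taking $R=G$ and $H=\ker\varphi$. Indeed (a) gives $N/H\cong G$ and $H\Delta=\Gamma$, and (b) gives
$$N\leqslant N_\Gamma(H)\leqslant N_\Gamma(H\cap\Delta)\leqslant N.$$

\subsection{Proof of Proposition \ref{prop: group} in general}

Write $G=\varprojlim_{i\ge0}G_i$, with $G_i$ finite, $G_0=1$ and surjective transition maps. We first enlarge this inverse system. Define finite groups $W_i$ with surjections $W_i\to G_i$ by $W_0=1$ and
$$W_{i+1}=A_5\wr(W_i\times_{G_i}G_{i+1}),$$
where the wreath product is taken for the regular action. The projections of the fiber product give compatible surjections $\pi_i:W_{i+1}\to W_i$ and $W_{i+1}\to G_{i+1}$. The groups $B_i=\ker(W_i\to G_i)$ satisfy
\begin{equation}\label{eq: B}
\pi_i(B_{i+1})=B_i,\qquad C_{W_i}(B_i)=1.
\end{equation}
The second equality holds because, for $i\ge1$, $B_i$ contains the base of the wreath product.

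We will construct open subgroups $\Gamma=N_0\geqslant N_1\geqslant\cdots$, continuous homomorphisms $\psi_i:N_i\to W_i$, and subgroups $\Delta=\Delta_0\geqslant\Delta_1\geqslant\cdots$. Each $\Delta_i$ will be open in $\Delta$, normal in $\Gamma$ and contained in $\ker\psi_i$. Writing $H_i=\psi_i^{-1}(B_i)$, we require that
\begin{gather}
\psi_i(N_i\cap\Delta)=W_i,\qquad N_\Gamma(H_i\cap\Delta)=N_i,\label{eq: level}\\
\pi_i\psi_{i+1}=\psi_i|_{N_{i+1}},\qquad N_{i+1}\Delta_i=N_i,\qquad H_{i+1}\Delta_i=H_i.\label{eq: step}
\end{gather}
For $i=0$, condition \eqref{eq: level} is trivial.

Suppose that $N_i,\psi_i,\Delta_i$ have been constructed. The group $\Delta_i$ is universal, so Proposition \ref{prop: key} applies to $\Delta_i\trianglelefteq N_i$ and $R=W_{i+1}$. It gives an open subgroup $N'\leqslant N_i$ and a homomorphism $\varphi:N'\to W_{i+1}$. Put $\theta=(\psi_i,\varphi):N'\to W_i\times W_{i+1}$. Part (a) of that proposition shows that
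\begin{equation}\label{eq: lift}
\theta(N'\cap x\Delta_i)=\{\psi_i(x)\}\times W_{i+1}\qquad\text{for all }x\in N_i.
\end{equation}
Define
$$N_{i+1}=\{x\in N':\psi_i(x)=\pi_i\varphi(x)\},\qquad\psi_{i+1}=\varphi|_{N_{i+1}},$$
and let $\Delta_{i+1}$ be the intersection of $\Delta_i$ with all the $\Gamma$-conjugates of $\ker\psi_{i+1}$. Then \eqref{eq: step} follows from \eqref{eq: lift}, the surjectivity of $\pi_i$, and \eqref{eq: B}. Taking $x\in N_i\cap\Delta$ in \eqref{eq: lift} also gives $\psi_{i+1}(N_{i+1}\cap\Delta)=W_{i+1}$.

It remains to find the normalizer of $X=H_{i+1}\cap\Delta$, which clearly contains $N_{i+1}$. Let $\gamma\in N_\Gamma(X)$. Then $\gamma$ normalizes $X\Delta_i=H_i\cap\Delta$, so $\gamma\in N_i$. It also normalizes $X\cap\Delta_i$, which lies between $\Delta_i\cap\ker\varphi$ and $\Delta_i\cap N'$. So $\gamma\in N'$ by Proposition \ref{prop: key}(b). Finally, $\theta(\gamma)=(a,w)$ normalizes
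$$\theta(X)=\{(\pi_i(b),b):b\in B_{i+1}\}.$$
Hence $a^{-1}\pi_i(w)$ centralizes $\pi_i(B_{i+1})$, and \eqref{eq: B} gives $a=\pi_i(w)$. Thus $\gamma\in N_{i+1}$, which completes the construction.

Put $N=\bigcap_iN_i$ and $H=\bigcap_iH_i$. By \eqref{eq: step} we have $N_j\Delta_i=N_i$ and $H_j\Delta_i=H_i$ for all $j\ge i$. By compactness,
$$N\Delta_i=N_i,\qquad H\Delta_i=H_i.$$
For $i=0$ this gives $H\Delta=\Gamma$. The maps $N\to W_i\to G_i$ are surjective and compatible, so they define a continuous surjection $N\to G$, with kernel $H$. An element normalizing $H\cap\Delta$ normalizes $(H\cap\Delta)\Delta_i=H_i\cap\Delta$ for every $i$, so it lies in $N$ by \eqref{eq: level}. Therefore $N\leqslant N_\Gamma(H)\leqslant N_\Gamma(H\cap\Delta)\leqslant N$, and Proposition \ref{prop: group} is proved.

\section{Kodaira--Parshin covers}\label{sec: kp}

To verify universality, we need \'etale covers with large monodromy that exist as soon as two primes are invertible. We use the covers that parametrize torsors branched at one moving point. The idea of obtaining transvections from powers of point-pushing maps comes from Lawrence and Venkatesh \cite[\S 8]{LaVe20}. Since we need only a subquotient of the monodromy group, the argument here is much shorter.

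\begin{prop}\label{prop: kp}
Let $r,\ell$ be distinct primes and $B$ a noetherian scheme on which $r\ell$ is invertible. Let $\mathcal X\to B$ be a smooth proper curve with geometrically connected fibers of genus $g\ge2$. There is a finite \'etale cover $\mathcal Z\to\mathcal X$ such that, for every geometric point $b$ of $B$ of characteristic zero, the monodromy group of $\mathcal Z_b\to\mathcal X_b$ involves $S_{g-1}$.
\end{prop}

\begin{proof}
Let $P$ be the Heisenberg group of order $r^3$. It has two generators whose commutator $z$ is central of order $r$. Put $V=(1-z)\F_\ell[P]$ and $Q=V\rtimes P$. The module $V$ is nonzero and is killed by $1+z+\cdots+z^{r-1}$. Hence
\begin{equation}\label{eq: order}
u^r=1\qquad\text{for every }u\in Q\text{ lying over }z^{\pm1}.
\end{equation}

Let $\mathrm{pr}$ be the first projection from the complement of the diagonal in $\mathcal X\times_B\mathcal X$ to $\mathcal X$. Its source is the complement of a section in a smooth proper curve over $\mathcal X$, and $|Q|$ is invertible. By \cite[Expos\'e XIII, \S 2]{SGA1}, the sheaf of sets $R^1\mathrm{pr}_*Q$ is therefore finite and locally constant, and its formation commutes with base change. Let $\mathcal Z\to\mathcal X$ be the finite \'etale cover representing it.

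By the Lefschetz principle it is enough to compute the monodromy for a curve over $\C$. Let $\Sigma$ be the underlying closed surface, let $x\in\Sigma$, and put $\Phi=\pi_1(\Sigma\setminus\{x\})$. The fiber of $\mathcal Z$ over $x$ is the set of conjugacy classes of homomorphisms $\Phi\to Q$. The group $\pi_1(\Sigma,x)$ acts on this set through point-pushing maps \cite[\S 4.2]{FaMa12}.

Cut $\Sigma$ along a separating curve into a surface $\Sigma_1$ of genus $g-1$ and a surface of genus $1$ that has $x$ in its interior. Put the base point of $\Phi$ on this curve. The group $\Phi$ is free on standard generators $a_1,b_1,\ldots,a_g,b_g$, of which the first $g-1$ pairs generate $\Phi_1=\pi_1(\Sigma_1)$ and the last pair lies in the other piece. Define $\rho:\Phi\to P$ by killing $\Phi_1$ and sending $a_g,b_g$ to the two generators of $P$. A small loop around $x$ then maps to $z^{\pm1}$. Let $\mathcal H$ be the set of conjugacy classes represented by homomorphisms $f:\Phi\to Q$ that lift $\rho$.

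Let $c$ be a nonseparating simple closed curve in the interior of $\Sigma_1$. The Dehn twist $\tau_c$ preserves $\Phi_1$ and fixes $a_g,b_g$. So it fixes $\rho$ and preserves $\mathcal H$. Join $c$ to $x$ by an arc and take a thin neighborhood. This gives a curve $c'$ such that $c$ and $c'$ bound an annulus containing $x$. The twists $\tau_c$ and $\tau_{c'}$ commute, and $\tau_c\tau_{c'}^{-1}$ is a point-pushing map \cite[Fact 4.7]{FaMa12}.

Since $\rho(c)=1$, we have $\rho(c')=z^{\pm1}$. By \eqref{eq: order}, every lift $f$ of $\rho$ satisfies $f(c')^r=1$. The map $\tau_{c'}^r$ changes a loop only by inserting conjugates of $(c')^{\pm r}$, so it fixes every element of $\mathcal H$. Consequently the point-pushing map $(\tau_c\tau_{c'}^{-1})^r$ preserves $\mathcal H$ and acts on it as $\tau_c^r$. Let $\Lambda\leqslant\Aut(\Phi)$ be generated by all these $\tau_c^r$. We have shown that the image $\bar\Lambda$ of $\Lambda$ in $\Sym(\mathcal H)$ is a subquotient of the monodromy group.

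The twists $\tau_c$ act on $H_1(\Sigma_1,\F_\ell)$ as transvections of order $\ell$ that generate $\mathrm{Sp}_{2g-2}(\F_\ell)$; see \cite[\S 6.3]{FaMa12}. As $r\ne\ell$, the group $\Lambda$ also maps onto $\mathrm{Sp}_{2g-2}(\F_\ell)$. Suppose that $\lambda\in\Lambda$ acts trivially on $\mathcal H$. Conjugate homomorphisms have the same kernel, so $\lambda$ preserves $\Phi_1\cap\ker f$ for every lift $f$ of $\rho$. Every homomorphism $\Phi_1\to V$ extends to such a lift. Hence $\lambda$ preserves every hyperplane of $H_1(\Sigma_1,\F_\ell)$, and so acts on this space as a scalar. Therefore $\bar\Lambda$ surjects onto $\mathrm{PSp}_{2g-2}(\F_\ell)$. This group contains $S_{g-1}$, acting by permutations of the pairs of a symplectic basis.
\end{proof}

\section{Number fields: proof of Theorem \ref{thm: nf}}\label{sec: nf}

We specialize the covers of \S\ref{sec: kp} at roots of unity, using the following case of a theorem of Dvornicich and Zannier.

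\begin{prop}\label{prop: dz}
Let $k$ be a number field and $k^c$ the field obtained by adjoining all roots of unity to $k$. Let $t$ be a nonconstant rational function on a geometrically irreducible curve $C$, both defined over $k$. If the value of $t$ is a root of unity at infinitely many points of $C(k^c)$, then $\bar\Q(C)=\bar\Q(t^{1/e})$ for some $e\ge1$.
\end{prop}

\begin{proof}
This is the one-dimensional case of \cite[Theorem 1]{DvZa07}; see also \cite[\S 2]{Zan10}.
\end{proof}

Let $\Omega$ be the maximal extension of $\Q$ unramified outside $p,\ell,\infty$, and put $\Gamma=\Gal(\Omega/\Q)$. It is enough to show that $\Gamma$ is universal. Indeed $\Gal(\Omega F/F)$ is then universal, being an open subgroup of $\Gamma$, and Theorem \ref{thm: main} applies to $\Omega F/F$.

Fix $n\ge5$ and put $B=\operatorname{Spec}\Z[1/p\ell]$. Let $m$ be a power of $p$ with $(m-1)(m-2)/2>n$. The Fermat curve $\mathcal X:x^m+y^m=z^m$ is smooth and proper over $B$, of genus greater than $n$. Let $\mathcal Z\to\mathcal X$ be the cover given by Proposition \ref{prop: kp} with $r=p$.

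The function $t=(x/z)^m$ makes $\mathcal X^\circ=\mathcal X\setminus\{xyz=0\}$ a finite \'etale cover of $\mathcal V=\mathbb P^1_B\setminus\{0,1,\infty\}$. Hence the restriction of $\mathcal Z$ to $\mathcal X^\circ$ is also finite \'etale over $\mathcal V$. Let $\mathcal W\to\mathcal V$ be a finite \'etale Galois cover that splits it. The group $\pi_1(\mathcal X^\circ_{\bar\Q})$ is a subgroup of $\pi_1(\mathcal V_{\bar\Q})$ and surjects onto $\pi_1(\mathcal X_{\bar\Q})$. So the geometric monodromy group $\Theta$ of $\mathcal W\to\mathcal V$ involves $A_n$. Choose a component $W$ of $\mathcal W_{\bar\Q}$ and a number field $k$ over which it is defined. Then $W\to\mathcal V_k$ is a geometrically connected Galois cover with group $\Theta$.

Let $\zeta\ne1$ be a root of unity of $p$-power order, and choose a point of $W(\bar\Q)$ over $\zeta$. Let $\Theta_\zeta\leqslant\Theta$ be its decomposition group over $k^c$. The curve $W/\Theta_\zeta$ then has a $k^c$-point over $\zeta$. Both $\zeta$ and $1-\zeta$ are units in $\Z[\zeta,1/p\ell]$, and this ring is finite \'etale over $\Z[1/p\ell]$. Hence the fiber of $\mathcal W$ over $\zeta$ is finite \'etale over $B$, and all its $\bar\Q$-points are defined over $\Omega$. It follows that $\Theta_\zeta$ is a quotient of $\Gal(\Omega k^c/k^c)$, which is a closed subgroup of $\Gamma$. So $\Gamma$ involves $\Theta_\zeta$.

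Some subgroup $\Theta'\leqslant\Theta$ equals $\Theta_\zeta$ for infinitely many $\zeta$. By Proposition \ref{prop: dz}, the extension $\bar\Q(W/\Theta')/\bar\Q(t)$ is cyclic. Thus $\Theta'$ is normal in $\Theta$ with cyclic quotient, so it involves $A_n$. Therefore $\Gamma$ involves $A_n$ for every $n$, which completes the proof of Theorem \ref{thm: nf}.

\section{Function fields: proof of Theorem \ref{thm: ff}}\label{sec: ff}

\begin{proof}[Proof of Proposition \ref{prop: curve}]
Choose distinct primes $r,\ell$ different from the characteristic. In characteristic zero the assertion is immediate from Proposition \ref{prop: kp}. In positive characteristic, lift $Y$ to a smooth proper curve $\mathcal Y$ over the ring of Witt vectors of the ground field. Then $\pi_1(Y)\cong\pi_1(\mathcal Y)$; see \cite[Expos\'es III and X]{SGA1}. Let $\mathcal Z\to\mathcal Y$ be the cover given by Proposition \ref{prop: kp}. Its monodromy group is a quotient of $\pi_1(\mathcal Y)$. It contains the monodromy group over the geometric generic fiber, and so involves $S_{g-1}$.
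\end{proof}

Now let $F,k,S$ be as in Theorem \ref{thm: ff}. Let $X$ be the smooth projective curve with function field $F$, and put $U=X\setminus S$. Let $\Omega$ be the maximal Galois extension of $F$ that is unramified outside $S$ and at most tamely ramified over $S$. It contains $F'=F\bar k$, and $\Delta=\Gal(\Omega/F')$ is the tame fundamental group of $U_{\bar k}$. We claim that $\Delta$ is universal.

Let $r$ be a prime different from the characteristic. The maximal pro-$r$ quotient of $\Delta$ is the pro-$r$ completion of the fundamental group of an orientable surface of genus $g$ with $s$ punctures \cite[Expos\'e XIII, \S 2]{SGA1}. Since $2g-2+s>0$, that group is infinite and residually a finite $r$-group, and the loops around the punctures have infinite order. So for every $e$ there is a connected Galois cover $Y\to X_{\bar k}$ of $r$-power degree $d\ge e$, \'etale over $U_{\bar k}$, whose ramification indices over $S$ are all at least $e$. By the Riemann--Hurwitz formula its genus $g_Y$ satisfies
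$$2g_Y-2\ge d\,(2g-2+s-s/e),$$
and the right-hand side tends to infinity with $e$. The group $\pi_1(Y)$ is a quotient of an open subgroup of $\Delta$, and it involves $S_{g_Y-1}$ by Proposition \ref{prop: curve}. This proves the claim.

Theorem \ref{thm: main} now gives a field $F\subset K\subset\Omega$, finite over $F$ if $G$ is finite, with $\Aut(K/F)\cong\Aut(KF'/F')\cong G$. It is linearly disjoint from $F\bar k$ over $F$, so $K/F$ is geometric. This completes the proof of Theorem \ref{thm: ff}.

\end{document}
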